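\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{MainThm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\gr}[1]{\mathfrak{#1}}
\newcommand{\GH}{\textup{(GH)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\title[Invariant sums of squares over a hypoelliptic base]{Global hypoellipticity of invariant sums of squares over a hypoelliptic base}
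\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize global hypoellipticity for sums of squares, possibly with drift, that commute with a free action of a compact Lie group. The operator induced on the quotient is only required to be hypoelliptic and to have a positive invariant density, so it may degenerate to infinite order. The criterion is the global hypoellipticity of the underlying system of vector fields or, equivalently, a density and Diophantine condition on its holonomy. In particular, the commutativity hypothesis in a theorem of Ara\'ujo, Ferra and Ragognette is superfluous. We also show that the criterion fails when the operator on the quotient is merely globally hypoelliptic.
\end{abstract}

\maketitle

\section*{Introduction}

An operator $P$ on a compact manifold is \emph{globally hypoelliptic}, abbreviated \GH, if every distribution $u$ with $Pu$ smooth is smooth. A system of vector fields is \GH{} if $u$ is smooth whenever $Yu$ is smooth for each member $Y$. For sums of squares this property is much weaker than H\"ormander's bracket condition~\cite{hormander67}; see for instance~\cite{amano}. For operators of tube type on tori it is decided by Diophantine approximation~\cite{hp00,bfp17}.

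Ara\'ujo, Ferra and Ragognette~\cite{afr} carried the latter results over to $T\times G$, where $T$ is a compact connected Riemannian manifold and $G$ is a compact connected Lie group whose Lie algebra of left-invariant vector fields is $\gr g$. They considered
\begin{equation}\label{eq:afr}
P=\Delta_T-\sum_{\ell=1}^N\big(\gr a_\ell(t)+W_\ell\big)^2,\qquad \mathcal L=\bigcup_{\ell=1}^N\ran\gr a_\ell\subset\gr g,
\end{equation}
where the $\gr a_\ell:T\to\gr g$ are smooth and the $W_\ell$ are real skew-symmetric vector fields on $T$. They proved that if $P$ is \GH{} then so is $\mathcal L$. They obtained the converse when the range of each $\gr a_\ell$ is commutative~\cite[Theorem~3.5]{afr}, and in~\cite{afr2} they record the need for this hypothesis as an open problem. Neither commutativity nor skew-symmetry is needed.

\begin{MainThm}\label{A}
For any smooth maps $\gr a_\ell:T\to\gr g$ and any real vector fields $W_\ell$ on $T$, the operator~\eqref{eq:afr} is \GH{} in $T\times G$ if and only if $\mathcal L$ is \GH{} in $G$.
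\end{MainThm}

The harder question is how far the operator $\tilde P$ induced by $P$ on $T$ may degenerate. It is elliptic in all the sufficiency theorems of~\cite{afr}. It is also elliptic for the horizontal Laplacian of a connection on a principal bundle. That operator was shown to be \GH{} by Omori~\cite{omori} when the holonomy group is $G$, and by Ceki\'c and Lefeuvre~\cite{cl} when the holonomy group is dense and $G$ is semisimple; \cite{cl} also contains a sufficient condition for general $G$. Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition which asks for no ellipticity, bracket condition or subelliptic estimate on the base. For sums of squares it contains the following statement.

\begin{MainThm}\label{B}
Let $G$ act freely on a compact connected manifold $M$, and let $P=Y_0-\sum_{\ell=1}^NY_\ell^2$, where the $Y_\ell$ are real invariant vector fields. Suppose that the operator $\tilde P$ induced on $T=M/G$ is hypoelliptic and that $\tilde P^*\rho=0$ for some smooth $\rho>0$. Then $P$ is \GH{} if and only if the system $\{Y_0,\dots,Y_N\}$ is \GH. When $G$ is semisimple, this happens exactly when the system has a dense orbit.
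\end{MainThm}

The condition on $\rho$ is automatic when $\tilde P$ is formally self-adjoint or elliptic, and it cannot be omitted (Section~\ref{sec:trap}). Global hypoellipticity of $\tilde P$ and of the system are both obviously necessary, and one would like them to be sufficient with no local assumption. This is false, already for $G=S^1$.

\begin{MainThm}\label{C}
There are a compact $4$-manifold $T$, a \GH{} operator $Q=-Z_0^2-Z_2^2-Z_3^2$ on $T$ with real skew-symmetric vector fields $Z_i$, and a smooth function $a\ge1$ on $T$, such that $P=Q-(a(t)\partial_\theta)^2$ is not \GH{} in $T\times S^1$. Here $\tilde P=Q$, $\mathcal L$ and the system $\{Z_0,Z_2,Z_3,a\partial_\theta\}$ are all \GH.
\end{MainThm}

The difficulty in Theorem~\ref{B} is that hypoellipticity is qualitative, whereas one needs estimates that are polynomial in the frequency $\lambda$ along $G$. We prove that, at frequency $\lambda$, the operator is as coercive as we please at all but $O(\log\lambda)$ dyadic scales (Section~\ref{sec:count}). Each exceptional scale costs a constant factor, so the total loss is polynomial (Section~\ref{sec:suff}). The count is modelled on the entropy proof~\cite{imr} of Chang's lemma~\cite{chang}. The use of arbitrarily strong coercivity to absorb commutators goes back to Kohn and Nirenberg~\cite{kn}. Section~\ref{sec:base} collects what we need from the base, Section~\ref{sec:hol} deals with holonomy and with Theorem~\ref{A}, and Section~\ref{sec:ex} contains the counterexamples.

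\section{Preliminaries}\label{sec:prel}

\subsection{Fourier projections along a free action}

Let $G$ be a compact connected Lie group of dimension $m\geq 1$, with a bi-invariant metric and Haar probability measure $\dd g$. Let $E^G_\lambda$ be the eigenspaces of its Laplacian $\Delta_G\ge0$. We let $G$ act smoothly and freely, on the left, on a compact connected manifold $M$ without boundary. We write $\pi:M\to T=M/G$ and assume $\dim T\ge1$. The model case is $M=T\times G$ with $g(t,x)=(t,gx)$, for which the vector fields $\gr a_\ell(t)+W_\ell$ are invariant.

Fix an invariant smooth positive density $\dd\mu$ of mass one, and an invariant metric having it as volume density. Let $\Delta\ge0$ be the Laplacian of this metric, and put $\|u\|_s=\|(1+\Delta)^{s/2}u\|_{L^2}$ and $\|u\|=\|u\|_0$. Functions on $T$ are identified with invariant functions on $M$, and $T$ carries the measure $\dd t=\pi_*\dd\mu$.

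Define $\Delta_G^\sharp$ on $M$ by $(\Delta_G^\sharp u)(gx)=\Delta_G[u(\,\cdot\,x)](g)$. It is minus a sum of squares of vector fields that span the tangent spaces of the fibers. The orthogonal projection $\F_\lambda$ onto its $\lambda$-eigenspace is an integral of the action against a smooth function on $G$. Hence $\F_\lambda$ acts on $\D'(M)$ and commutes with invariant operators; $\F_0$ is the average over the fibers. Put $\E_\lambda=\F_\lambda\cinfty(M)$. Then
\begin{equation}\label{eq:lam}
\lambda\|u\|^2\le C\|u\|_1^2,\qquad u\in\E_\lambda.
\end{equation}
By Weyl's law on $G$, a distribution $u$ is smooth if and only if every $\F_\lambda u$ is smooth and $\|\F_\lambda u\|_s=O(\lambda^{-k})$ for all $s,k$. Constants never depend on $\lambda$ unless we say so.

\subsection{Dyadic decomposition}

Fix $\psi\in\cinfty_c((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$, and set
\[
\psi_j=\psi(4^{-j}\Delta),\qquad\varphi_j=\psi_{j+1}-\psi_{j-1},\qquad\Pi_j=\mathbf 1_{[4^{j-1},4^{j+2}]}(\Delta).
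\]
These operators are invariant, and $\Pi_j\varphi_j=\varphi_j$. We use two consequences of the semiclassical functional calculus~\cite[Chapter~14]{zworski}. First, the $\psi_j$, $j\ge0$, form a bounded family of pseudodifferential operators of order $0$, with symbols $\psi(4^{-j}|\xi|^2)$ modulo a bounded family of order $-1$. Second, for every differential operator $D$ and every $s\ge0$,
\begin{equation}\label{eq:orth}
\|(1-\psi_{j+1})D\psi_ju\|+\|\psi_jD(1-\psi_{j+1})u\|\le C_s2^{-js}\|u\|_{-s}.
\end{equation}

\section{A class of invariant operators}\label{sec:class}

We study the operators
\begin{equation}\label{eq:P}
Pu=-\dv(A\,\dd u)+Vu,\qquad\dv V=0,
\end{equation}
where $A:T^*M\to TM$ is smooth, real, symmetric, nonnegative and invariant, and $V$ is a real invariant vector field. Equivalently, $P$ is a real invariant operator of order at most two with nonnegative principal symbol and $P1=P^*1=0$. Its restriction to invariant functions is an operator $\tilde P=-\dv(\tilde A\,\dd\,\cdot)+\tilde V$ on $T$. Since $\mu$ may be multiplied by any positive function on $T$, the condition $P^*1=0$ amounts to the existence of $\rho$ in Theorem~\ref{B}. With $\Gamma(u)=\langle A\,\dd u,\dd\bar u\rangle$ we have
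\begin{equation}\label{eq:energy}
\|u\|_E^2:=\|u\|^2+\int\Gamma(u)\,\dd\mu=\re\langle u+Pu,u\rangle.
\end{equation}

A \emph{system associated with $P$} is a family $\mathcal Y=\{Y_0,\dots,Y_N\}$ of real invariant vector fields such that
\begin{equation}\label{eq:sys}
|Y_\ell u|^2\le C\,\Gamma(u)\quad(\ell\ge1),\qquad A\,\dd u=\sum_{\ell\ge1}(Y_\ell u)Z_\ell,\qquad Y_0-V=\sum_{\ell\ge1}c_\ell Y_\ell,
\end{equation}
for some smooth invariant vector fields $Z_\ell$ and functions $c_\ell$. Such a system always exists. Indeed, write the identity of $TM$ as $\sum Z_\ell\otimes\theta_\ell$ with invariant $Z_\ell$ and invariant $1$-forms $\theta_\ell$, and take $Y_\ell=A\theta_\ell$, $Y_0=V$. If $P=Y_0-\sum Y_\ell^2$, the fields $Y_\ell$ themselves qualify. By~\eqref{eq:sys}, the fields $Y_1,\dots,Y_N$ span $\ran A$ at each point, every field $A\theta$ is a smooth combination of them, and
\begin{equation}\label{eq:fact}
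P=Y_0+\sum_{\ell\ge1}D_\ell Y_\ell
\end{equation}
with invariant first order operators $D_\ell$. We fix $\mathcal Y$ and write $W_\ell=\pi_*Y_\ell$.

Fix $x_0\in M$. Let $\mathcal O_r$ be the set of points reached from $x_0$ by following successively integral curves of the fields $\pm Y_\ell$, $0\le\ell\le N$, for a total time at most $r$. Put
\[
H_r=\{h\in G:hx_0\in\mathcal O_r\},\qquad H=\bigcup_{r>0}H_r.
\]
Because the flows commute with $G$, the set $H_r$ is symmetric, $H$ is a subgroup (the \emph{holonomy group}), and
\begin{equation}\label{eq:coset}
y\in\mathcal O_r,\quad hy\in\mathcal O_{r'}\quad\Longrightarrow\quad h\in H_{r+r'}.
\end{equation}

\subsection{Main results}

\begin{Thm}\label{thm:main}
Let $P$ be as in~\eqref{eq:P} and suppose that $\tilde P$ is hypoelliptic in $T$. The following are equivalent:
\begin{enumerate}
\item $P$ is \GH{} in $M$.
\item $\mathcal Y$ is \GH{} in $M$.
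\item $H$ is dense in $G$, and there are $r,c,\kappa>0$ such that every nontrivial character $\chi:G\to S^1$ satisfies $\sup_{h\in H_r}|\chi(h)-1|\ge c\,|\dd\chi|^{-\kappa}$.
\end{enumerate}
\end{Thm}

A semisimple group has no nontrivial characters, so in that case (3) only asks for density. For the wider class of tube type operators introduced in~\cite[Section~3]{afr} we obtain the following.

\begin{Thm}\label{thm:tube}
Let $Q$ be a real, formally self-adjoint, nonnegative second order operator on $T$ which kills constants and is \GH. On $T\times G$ let
\[
P=Q-\sum_{\ell}\big(\gr a_\ell(t)+W_\ell\big)^2,\qquad\text{so that}\qquad\tilde P=Q-\sum_\ell W_\ell^2.
\]
Suppose either that $\tilde P$ is elliptic, or that $\tilde P$ is hypoelliptic and the $W_\ell$ are skew-symmetric. Then $P$ is \GH{} if and only if $\mathcal L$ is \GH{} in $G$.
\end{Thm}

Theorem~\ref{A} is the case $Q=\Delta_T$. All the steps in the proof of Theorem~\ref{thm:main} pass through the following condition: there are $s,C,\kappa,\lambda_0>0$ such that
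\begin{equation}\label{eq:E}
\|u\|\le C\lambda^\kappa\sum_{\ell=0}^N\|Y_\ell u\|_s,\qquad u\in\E_\lambda,\ \lambda\ge\lambda_0.
\end{equation}

\section{Consequences of the hypoellipticity of $\tilde P$}\label{sec:base}

We first construct a resolvent. For $\varepsilon>0$ the operator $R_\varepsilon=(1+P+\varepsilon\Delta)^{-1}$ is a contraction of $L^2(M)$ by~\eqref{eq:energy}, and it preserves positivity by the maximum principle. Let $R$ be a limit of the $R_\varepsilon$ in the weak operator topology, along a sequence $\varepsilon\to0$. Then $R$ is an invariant, positivity preserving contraction, $R1=R^*1=1$, and
\[
(1+P)Rf=f\quad(f\in L^2),\qquad R(1+P)u=u\quad(u\in\cinfty).
\]
We denote its restriction to $L^2(T)$ by $\tilde R$.

\begin{Lem}\label{lem:null}
If $\tilde P$ is \GH, then its null solutions are constant.
\end{Lem}

\begin{proof}
A real null solution $\eta$ is smooth. By~\eqref{eq:energy}, \eqref{eq:sys} and~\eqref{eq:fact} it is killed by all the $W_\ell$. So $\tilde P(F\circ\eta)=0$ for smooth $F$. By bounded convergence the indicator function of $\{\eta>c\}$ is a null solution for every $c$. It is therefore smooth, hence constant.
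\end{proof}

From here until the end of Section~\ref{sec:holproof} we assume that $\tilde P$ is hypoelliptic.

\begin{Lem}\label{lem:kernel}
The operator $\tilde R$ has a measurable kernel $k\ge0$, with $\int k\,\dd t=\int k\,\dd t'=1$, and
\begin{equation}\label{eq:ui}
\lim_{B\to\infty}\ \sup_t\int_{\{k(t,\cdot)>B\}}k(t,t')\,\dd t'=0.
\end{equation}
It is compact on $L^2(T)$, and $\tilde P\eta=h$ has a smooth solution for every smooth $h$ of mean zero.
\end{Lem}

\begin{proof}
Let $t_0\in T$, and suppose that $\tilde P\beta(t_0)=0$ for all smooth $\beta$. Then $\tilde A(t_0)=0$, so the nonnegative tensor $\tilde A$ vanishes to second order at $t_0$, and then $\tilde V(t_0)=0$. Hence $\tilde P^*\beta(t_0)=0$ for all $\beta$, that is, $\tilde P\delta_{t_0}=0$. This contradicts hypoellipticity. We may therefore choose a real $\beta$ with $\beta(t_0)=0$ and $\tilde P\beta(t_0)=4$. Given $\epsilon\in(0,1)$, take a coordinate ball $U$ about $t_0$ on which $|\beta|\le\epsilon$ and $\tilde P\beta\ge3$.

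Let $f$ be real and measurable with $|f|\le1$, and let $\eta=\tilde Rf$. Then $|\eta|\le1$ and $\tilde P\eta=f-\eta$. For small $\varepsilon>0$, solve
\[
\Big(\tilde P-\varepsilon\sum\partial_i^2\Big)w_\varepsilon=f-\eta\ \text{ in }U,\qquad w_\varepsilon|_{\partial U}=0.
\]
The maximum principle gives $|w_\varepsilon|\le\beta+\epsilon\le2\epsilon$. If $w$ is a weak-$*$ limit of the $w_\varepsilon$, then $\eta-w$ is a null solution of $\tilde P$ in $U$, bounded by $3$. By hypoellipticity and the closed graph theorem, its gradient on a smaller ball has a bound independent of $f$. So the essential oscillation of $\eta$ is at most $5\epsilon$ on a neighborhood of $t_0$ that does not depend on $f$. Thus $\tilde R$ maps the unit ball of $L^\infty$ to an equicontinuous family.

If $S_\nu\downarrow\emptyset$, then $\tilde R\mathbf 1_{S_\nu}\to0$ in $L^2$, hence uniformly. So for every $t$ the set function $S\mapsto\tilde R\mathbf 1_S(t)$ is an absolutely continuous probability measure; let $k(t,\cdot)$ be its density. Equicontinuity says that $t\mapsto k(t,\cdot)$ is continuous into $L^1$. Hence $k$ can be chosen jointly measurable, and the compact family $\{k(t,\cdot)\}$ is uniformly integrable, which is~\eqref{eq:ui}. Also $\int k\,\dd t=1$, because $\tilde R^*1=1$.

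By Schur's test and~\eqref{eq:ui}, $\tilde R$ is the norm limit of the operators with the bounded kernels $k\mathbf 1_{\{k\le B\}}$, so it is compact. By Lemma~\ref{lem:null} its fixed points are the constants. The Fredholm alternative then shows that the range of $1-\tilde R$ consists of the functions of mean zero. A solution of $\eta-\tilde R\eta=\tilde Rh$ satisfies $\tilde P\eta=h$, and so it is smooth.
\end{proof}

\begin{Lem}\label{lem:ball}
The fields $W_0,\dots,W_N$ satisfy the bracket condition on some ball $U\subset T$. There are a real nonzero $\zeta\in\cinfty_c(U)$ and $\sigma>0$ such that
\[
\|\zeta^2v\|_\sigma\le C\big(\|Pv\|+(1+\lambda)\|v\|\big),\qquad v\in\E_\lambda.
\]
\end{Lem}

\begin{proof}
Choose a small ball $U$ over which both $A$ and the Lie algebra generated by the $W_\ell$ have constant rank. If the latter rank were less than $\dim T$, the Frobenius theorem would give a nonsmooth local function killed by all the $W_\ell$, hence by $\tilde P$. So the bracket condition holds in $U$.

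Over $U$ we can write $A=\sum Y_i'\otimes Y_i'$, where the $Y_i'$ form an invariant frame of $\ran A$. Thus $P'=P+\Delta_G^\sharp$ is a sum of squares with drift that satisfies the bracket condition in $\pi^{-1}(U)$. H\"ormander's estimate (\cite{hormander67}, \cite[Section~22.2]{hormander3}) gives $\|w\|_\sigma\le C(\|P'w\|+\|w\|)$ for smooth $w$ supported in a fixed compact subset of $\pi^{-1}(U)$. Take $w=\zeta^2v$, and note that
\[
\|[P',\zeta^2]v\|=\|[P,\zeta^2]v\|\le C\|v\|_E\le C(\|Pv\|+\|v\|).\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:gap}
There are integers $j_\lambda\ge2$, with $2^{j_\lambda}\le C(1+\lambda)^{1/\sigma}$, such that $\|v\|_E\le C\|Pv\|$ for every $v\in\E_\lambda$ whose $\Delta$-spectrum lies in $[4^{j_\lambda},\infty)$.
\end{Lem}

\begin{proof}
We claim first that
\begin{equation}\label{eq:obs}
\|v\|\le C(\|Pv\|+\|\zeta v\|),\qquad v\in\cinfty(M).
\end{equation}
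Let $[v](x)=\|v(\,\cdot\,x)\|_{L^2(G)}$, a function on $T$. For $\phi$ in the unit ball of $L^2(G)$ we have $\re\int\phi(g)f(gx)\,\dd g\le[f](x)$. Applying $R$ and taking the supremum over a countable dense set of $\phi$, we get $[Rf]\le\tilde R[f]$. Hence $[v]\le\tilde R[v]+\tilde R[Pv]$.

Suppose that $\|v_\nu\|=1$ and $\|Pv_\nu\|+\|\zeta v_\nu\|\to0$. Along a subsequence, $[v_\nu]$ converges weakly to some $\eta$. Then $\zeta\eta=0$ and $\eta\le\tilde R\eta$, while the compactness of $\tilde R$ gives $\|\tilde R\eta\|\ge1$. Since $\eta$ and $\tilde R\eta$ have the same integral, they are equal. So $\eta$ is a nonzero constant by Lemma~\ref{lem:null}, which contradicts $\zeta\eta=0$. This proves~\eqref{eq:obs}.

If $v\in\E_\lambda$ has its spectrum in $[4^j,\infty)$, then Lemma~\ref{lem:ball} gives
\[
\|\zeta v\|^2\le\|v\|_{-\sigma}\|\zeta^2v\|_\sigma\le C2^{-j\sigma}\|v\|\big(\|Pv\|+(1+\lambda)\|v\|\big).
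\]
When $2^{j\sigma}$ exceeds a large multiple of $1+\lambda$, this and~\eqref{eq:obs} yield $\|v\|\le C\|Pv\|$. We conclude by~\eqref{eq:energy}.
\end{proof}

\begin{Lem}\label{lem:orbit}
There are $r_0>0$, a finite open covering $\{U_\alpha\}$ of $T$, and smooth sections $\sigma_\alpha:U_\alpha\to M$ of $\pi$ with values in $\mathcal O_{r_0}$.
\end{Lem}

\begin{proof}
We show that the $W_\ell$ have a single orbit. By Lemma~\ref{lem:ball} and Chow's theorem they have an open orbit. Suppose that its complement $S$ is not empty. Choose a real smooth $h$ of mean zero with $h=1$ on $S$, and a real smooth $\eta$ with $\tilde P\eta=h$. Let $t_0$ be a point where $\eta|_S$ attains its minimum. By Sussmann's theorem~\cite{sussmann}, any smooth combination $Z$ of the $W_\ell$ is tangent to the orbits, so its flow preserves $S$. Hence $Z\eta(t_0)=0$ and $Z^2\eta(t_0)\ge0$.

Near $t_0$ choose $1$-forms $\theta_1,\dots,\theta_p$ that are orthonormal for $\tilde A$, where $p$ is the rank of $\tilde A(t_0)$. Then
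\[
\tilde A=\sum_i(\tilde A\theta_i)\otimes(\tilde A\theta_i)+A',
\]
where $A'\ge0$ vanishes at $t_0$, and therefore to second order. The fields $\tilde A\theta_i$ and $\tilde V$ are smooth combinations of the $W_\ell$. So $1=\tilde P\eta(t_0)=-\sum_i(\tilde A\theta_i)^2\eta(t_0)\le0$, a contradiction.

By~\cite{sussmann}, each $t\in T$ is now the image of a regular point of some map
\[
(s_1,\dots,s_q)\longmapsto e^{s_qW_{\ell_q}}\cdots e^{s_1W_{\ell_1}}\pi(x_0).
\]
Compose a local right inverse of this map with its lift $e^{s_qY_{\ell_q}}\cdots e^{s_1Y_{\ell_1}}x_0$. This gives a section near $t$ with values in some $\mathcal O_r$, and $T$ is compact.
\end{proof}

\section{Interlude: counting the exceptional scales}\label{sec:count}

Given $\delta>0$ and $\lambda$, we call an integer $j\ge0$ \emph{$(\delta,\lambda)$-good} if
\begin{equation}\label{eq:good}
\|v\|_E\le\delta\|Pv\|\qquad\text{for all }v\in\E_\lambda\text{ with }\Pi_jv=v.
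\end{equation}

\begin{Prop}\label{prop:count}
For every $\delta>0$ there is $C_\delta$ such that, for every $\lambda$, at most $C_\delta\log(2+\lambda)$ integers $j\ge0$ fail to be $(\delta,\lambda)$-good.
\end{Prop}

\begin{proof}
\emph{A bounded kernel.} Let $S=\exp(-\Delta_G^\sharp/(1+\lambda))$. On $\ran\F_\lambda$ it is a scalar not smaller than $1/e$. The heat kernel bound on $G$ gives $0\le Sf\le C(1+\lambda)^{m/2}\F_0f$ for $f\ge0$. So $RS$ is positive and dominated by a multiple of $R\F_0$, whose kernel is $k(\pi x,\pi y)$. By the Radon--Nikodym theorem $RS$ has a kernel $K$ with
\[
0\le K(x,y)\le C(1+\lambda)^{m/2}k(\pi x,\pi y).
\]
Since $RS$ is invariant and $\F_0RS=RS\F_0=R\F_0$, we also have
\[
K(gx,gy)=K(x,y),\qquad\int_GK(gx,y)\,\dd g=\int_GK(x,gy)\,\dd g=k(\pi x,\pi y).
\]

Fix $\epsilon>0$. Let $R'$ be the operator with kernel $K'=K\mathbf 1_{\{k(\pi x,\pi y)\le B\}}$. By~\eqref{eq:ui} and Schur's test we can choose $B\ge1$, independently of $\lambda$, so that $\|RS-R'\|\le\epsilon$ on $L^2(M)$. We have
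\[
0\le K'\le B_\lambda:=CB(1+\lambda)^{m/2},\qquad\int K'(x,y)\,\dd\mu(x)\le1,\qquad\int_GK'(gx,y)\,\dd g\le B,
\]
and we may assume $B_\lambda\ge1$.

\emph{Entropy.} For $\tau>0$ put
\[
K_\tau(\cdot,y)=e^{-\tau\Delta}K'(\cdot,y),\qquad I_\tau(x)=\int\frac{|\nabla_xK_\tau(x,y)|^2}{K_\tau(x,y)}\,\dd\mu(y),
\]
with the quotient read as $0$ when $K_\tau(\cdot,y)\equiv0$. The three bounds on $K'$ pass to $K_\tau$, and the function $I_\tau$ is invariant. For fixed $y$, integration by parts gives de Bruijn's identity
\[
\frac{\dd}{\dd\tau}\int K_\tau\log K_\tau\,\dd\mu(x)=-\int\frac{|\nabla_xK_\tau|^2}{K_\tau}\,\dd\mu(x).
\]
The entropy $\int K_\tau\log K_\tau\,\dd\mu(x)$ lies between $-1$ and $\log B_\lambda$. Integrating in $\tau$ and $y$, we obtain
\begin{equation}\label{eq:entropy}
\int_0^\infty\!\!\int I_\tau\,\dd\mu\,\dd\tau\le1+\log B_\lambda.
\end{equation}

\emph{From entropy to operator norms.} By the Cauchy--Schwarz inequality,
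\[
|\nabla e^{-\tau\Delta}R'f(x)|^2\le I_\tau(x)\int K_\tau(x,y)|f(y)|^2\,\dd\mu(y).
\]
We integrate this in $x$. Since $I_\tau$ is invariant, $K_\tau(x,y)$ may be replaced by its average over the fiber of $x$, which is at most $B$. Hence
\[
\|\nabla e^{-\tau\Delta}R'f\|^2\le B\|f\|^2\int I_\tau\,\dd\mu.
\]
For $4^{-j}\le\tau\le2\cdot4^{-j}$ the spectral theorem gives $\|\Pi_jw\|^2\le C4^{-j}\|\nabla e^{-\tau\Delta}w\|^2$. These intervals of $\tau$ are disjoint and have length $4^{-j}$. Averaging over each of them and using~\eqref{eq:entropy}, we get
\[
\sum_{j\ge0}\|\Pi_jR'\|_{L^2\to L^2}^2\le CB(1+\log B_\lambda).
\]
So $\|\Pi_jR'\|\le\epsilon$ for all but $C_\epsilon\log(2+\lambda)$ values of $j$. For the remaining $j$ we have $\|\Pi_jRS\|\le2\epsilon$, and thus $\|\Pi_jRf\|\le6\epsilon\|f\|$ for $f\in\E_\lambda$.

Take such a $j$, and let $v=\Pi_jv\in\E_\lambda$. Since $v=\Pi_jR(v+Pv)$, we have $\|v\|\le6\epsilon\|v+Pv\|$. By~\eqref{eq:energy},
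\[
\|v\|_E\le\sqrt{6\epsilon}\,(\|v\|+\|Pv\|).
\]
This implies~\eqref{eq:good} when $\epsilon$ is small in terms of $\delta$.
\end{proof}

\section{Sufficiency}\label{sec:suff}

We begin with a commutator estimate of the kind used by Ole\u\i nik and Radkevi\v c~\cite{or}.

\begin{Lem}\label{lem:comm}
For $j\ge1$, $s\ge0$, $v\in\cinfty(M)$ and $u\in H^{-s}(M)$,
\[
\|[P,\psi_j]v\|\le C\|v\|_E,\qquad\|[P,\psi_j]u\|\le C\|\varphi_ju\|_E+C_s2^{-js}\|u\|_{-s},
\]
where $C$ does not depend on $s$.
\end{Lem}

\begin{proof}
Multiplication by smooth functions is bounded for $\|\cdot\|_E$, so we may prove the first estimate in a chart. The principal symbol $p=\langle A\xi,\xi\rangle$ is nonnegative, whence $|\partial_\xi p|^2+|\xi|^{-2}|\partial_xp|^2\le Cp$. The Poisson brackets $b_j=\{p,\psi(4^{-j}|\xi|^2)\}$ are therefore real, bounded in $S^1_{1,0}$, and satisfy $b_j^2\le C_0p$.

Use the Weyl quantization. Modulo operators uniformly bounded on $L^2$, we have $[P,\psi_j]=-ib_j^w$ and $(b_j^w)^2=(b_j^2)^w$. Also $\langle p^wv,v\rangle\le C\|v\|_E^2$. The Fefferman--Phong inequality~\cite[Section~18.6]{hormander3} states that the Weyl quantizations of a bounded family of nonnegative symbols in $S^2_{1,0}$ are uniformly bounded below. Applied to $C_0p-b_j^2$, it gives $\|b_j^wv\|\le C\|v\|_E$.

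The second estimate follows from the first, from~\eqref{eq:orth}, and from the identity
\[
[P,\psi_j](1-\varphi_j)=(1-\psi_j)P\psi_{j-1}-\psi_jP(1-\psi_{j+1}).\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:reg}
\begin{enumerate}
\item[(a)] If $u=\F_\lambda u\in\D'(M)$ and $Pu$ is smooth, then $u$ is smooth.
\item[(b)] For every $s\ge1$ there are $C,\kappa>0$ such that, for all $\lambda$,
\[
\|u\|_{s-1}\le C(1+\lambda)^\kappa\big(\|Pu\|_s+\|u\|\big),\qquad u\in\E_\lambda.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Write $f=Pu$.

(a) The numbers $a_j=\|\varphi_ju\|_E$ are $O(2^{js_0})$ for some $s_0\ge0$. Fix $s>s_0$. For any $\delta$, all large $j$ are $(\delta,\lambda)$-good by Proposition~\ref{prop:count}. Since
\[
P\varphi_ju=\varphi_jf+[P,\psi_{j+1}]u-[P,\psi_{j-1}]u,
\]
Lemma~\ref{lem:comm} gives $a_j\le C\delta(a_{j-1}+a_{j+1})+O(2^{-js})$ for large $j$. Choose $\delta$ with $2^{s+1}C\delta\le1/2$. The supremum $\Sigma_J=\sup_{j\ge1}2^{s(J-|j-J|)}a_j$ is finite, and it satisfies $\Sigma_J\le\Sigma_J/2+C'$ with $C'$ independent of $J$. Hence $a_J\le2C'2^{-sJ}$. As $s$ is arbitrary, $u$ is smooth.

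(b) Put
\[
u_j=(1-\psi_j)u,\qquad b_j=\|Pu_j\|,\qquad\Phi=\|f\|_s+\|u\|.
\]
By Lemma~\ref{lem:gap}, $\|u_j\|_E\le Cb_j$ for $j\ge j_\lambda$. Let $j\ge j_\lambda+2$. Then $u_j=(1-\psi_j)u_{j-2}$ and $\varphi_ju=\varphi_ju_{j-2}$, so the first estimate of Lemma~\ref{lem:comm} gives
\begin{equation}\label{eq:bad}
b_j+\|P\varphi_ju\|\le C_1b_{j-2}.
\end{equation}
Now suppose that $j$ is $(\delta,\lambda)$-good. We apply the second estimate of Lemma~\ref{lem:comm} to $Pu_j=(1-\psi_j)f-[P,\psi_j]u$, and then use~\eqref{eq:good} and~\eqref{eq:bad}:
\begin{equation}\label{eq:goodstep}
b_j\le C\|\varphi_ju\|_E+C_s2^{-js}\Phi\le C_2\delta\,b_{j-2}+C_s2^{-js}\Phi.
\end{equation}
The constants $C_1,C_2\ge1$ do not depend on $s$, $\delta$ or $\lambda$.

Choose $\delta$ with $4^sC_2\delta\le1/2$, and set $\beta_j=\max\{2^{js}b_j,\,2C_s\Phi\}$. By~\eqref{eq:goodstep}, $\beta_j\le\beta_{j-2}$ when $j$ is good. By~\eqref{eq:bad}, $\beta_j\le4^sC_1\beta_{j-2}$ in any case. Moreover $b_{j_\lambda}\le\|f\|+C\|u\|_E\le C\Phi$. Proposition~\ref{prop:count} now gives, for all $j\ge j_\lambda$ with $j-j_\lambda$ even,
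\[
\beta_j\le(4^sC_1)^{C_\delta\log(2+\lambda)}\beta_{j_\lambda}\le C(1+\lambda)^\kappa\Phi.
\]
Thus $\|u_j\|\le C(1+\lambda)^\kappa2^{-js}\Phi$ for these $j$. The part of $u$ with spectrum below $4^{j_\lambda+1}$ has $H^{s-1}$ norm at most $C2^{sj_\lambda}\|u\|$. Summing over the scales proves (b).
\end{proof}

\begin{proof}[Proof that (1), (2) and~\eqref{eq:E} are equivalent]
By~\eqref{eq:fact}, (1) implies (2).

Assume (2). We use the closed graph theorem in the usual way (compare~\cite{gw}). The Fr\'echet space of those $u\in L^2$ for which all the $Y_\ell u$ are smooth is contained in $H^1$. So $\|u\|_1\le C(\|u\|+\sum\|Y_\ell u\|_s)$ for some $s$. Together with~\eqref{eq:lam}, this gives~\eqref{eq:E}.

Assume~\eqref{eq:E}. Let $\lambda\ge\lambda_0$ and $u\in\E_\lambda$, with $\|u\|=1$ and $\varrho:=\|Pu\|_{2s+4}\le1$. Proposition~\ref{prop:reg}(b) gives $\|u\|_{2s+3}\le C\lambda^{\kappa_1}$. For $\ell\ge1$ we have $\|Y_\ell u\|^2\le C\varrho$ by~\eqref{eq:energy} and~\eqref{eq:sys}. By interpolation,
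\[
\|Y_\ell u\|_{s+1}\le\|Y_\ell u\|^{1/2}\|Y_\ell u\|_{2s+2}^{1/2}\le C\varrho^{1/4}\lambda^{\kappa_1/2}.
\]
By~\eqref{eq:fact}, $\|Y_0u\|_s$ obeys the same bound. So~\eqref{eq:E} forces $\varrho\ge c\lambda^{-\kappa_2}$. In other words,
\[
\|u\|\le C\lambda^{\kappa_2}\|Pu\|_{2s+4},\qquad u\in\E_\lambda,\ \lambda\ge\lambda_0.
\]
Now let $u\in\D'(M)$ be such that $Pu$ is smooth. Each $\F_\lambda u$ is smooth by Proposition~\ref{prop:reg}(a). The last estimate shows that $\|\F_\lambda u\|$ decays faster than any power of $\lambda$. By Proposition~\ref{prop:reg}(b), so does every Sobolev norm of $\F_\lambda u$. Hence $u$ is smooth.
\end{proof}

\section{Holonomy and systems of left-invariant vector fields}\label{sec:hol}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{sec:holproof}

For $\phi\in L^2(G)$ let $\omega_r(\phi)=\sup_{h\in H_r}\|\phi(\,\cdot\,h)-\phi\|$. Consider the condition that, for some $r,C,\kappa,\lambda_0>0$,
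\begin{equation}\label{eq:H}
\|\phi\|\le C\lambda^\kappa\omega_r(\phi),\qquad\phi\in E^G_\lambda,\ \lambda\ge\lambda_0.
\end{equation}

\begin{Lem}
Conditions~\eqref{eq:E} and~\eqref{eq:H} are equivalent.
\end{Lem}

\begin{proof}
Assume~\eqref{eq:H}. For $u\in\E_\lambda$ put $\phi(g)=u(gx_0)$ and $\epsilon=\sum_\ell\sup|Y_\ell u|$. Then $\phi\in E^G_\lambda$, and $|u(gy)-\phi(g)|\le r\epsilon$ for all $r$ and all $y\in\mathcal O_r$. So $\omega_r(\phi)\le r\epsilon$. Every fiber meets $\mathcal O_{r_0}$ by Lemma~\ref{lem:orbit}, so $\|u\|\le\|\phi\|+r_0\epsilon$. Sobolev's inequality now gives~\eqref{eq:E}.

Assume~\eqref{eq:E}, and put $r=2r_0+1$. Let $\phi\in E_\lambda^G$, with $\lambda\ge\lambda_0$, $\|\phi\|=1$ and $\omega:=\omega_r(\phi)\le1/2$. Define $u_\alpha$ on $\pi^{-1}(U_\alpha)$ by $u_\alpha(g\sigma_\alpha(t))=\phi(g)$. Glue the $u_\alpha$ with a fixed partition of unity on $T$. This gives $u\in\E_\lambda$ with $\|u\|_k\le C_k\lambda^{k/2}$ for all $k\geq0$.

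A point $y\in\mathcal O_{r_0+1}$ over $U_\alpha$ equals $h\sigma_\alpha(\pi y)$ with $h\in H_r$, by~\eqref{eq:coset}, and then $u_\alpha(gy)=\phi(gh)$. Hence $\|u(\,\cdot\,y)-\phi\|_{L^2(G)}\le\omega$ for all $y\in\mathcal O_{r_0+1}$. It follows that $\|u\|\ge1/2$ and that
\[
\|u\circ e^{\tau Y_\ell}-u\|\le2\omega,\qquad0\le\tau\le1.
\]
Taylor's formula gives $\|Y_\ell u\|\le2\omega/\tau+C\tau\lambda$ for $0<\tau\le1$, so $\|Y_\ell u\|\le C\omega^{1/2}\lambda$. By interpolation, $\|Y_\ell u\|_s\le C\omega^{1/4}\lambda^{s+1}$. Inserting this in~\eqref{eq:E} bounds $\omega$ from below by a power of $\lambda$.
\end{proof}

The semisimple part of the next lemma is known (see~\cite[Appendix~A]{dolgopyat} and~\cite{cl}). We include the short argument, which is that of Solovay and Kitaev~\cite{dn}.

\begin{Lem}
Condition~\eqref{eq:H} is equivalent to condition (3) of Theorem~\ref{thm:main}.
\end{Lem}

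\begin{proof}
Assume~\eqref{eq:H}. If $\overline H\ne G$, then $L^2(G/\overline H)$ is infinite dimensional. So $E_\lambda^G$ contains nonzero right $H$-invariant functions for arbitrarily large $\lambda$, which is impossible. A character $\chi$ lies in $E^G_\lambda$ with $\lambda=|\dd\chi|^2$. Thus~\eqref{eq:H} gives the inequality in (3) for all but finitely many $\chi$. By density it holds for the remaining nontrivial ones after we increase $r$ and decrease $c$.

Assume (3), and let $G'=[G,G]$. The group $H\cap G'$ contains $[H,H]$, so it is dense in $G'$. We claim that if $S\subset G'$ is symmetric, contains the identity and is $\epsilon$-dense in $G'$, with $\epsilon$ at most some small $\epsilon_0$, then $S^{4m+1}$ is $\epsilon/2$-dense.

Write $g\in G'$ as $s_0e^X$, with $s_0\in S$ and $|X|\le\epsilon$. The Lie algebra of $G'$ has a basis consisting of brackets, so $X=\sum_{i\le m}[X_i,X_i']$ with $|X_i|,|X_i'|\le C\epsilon^{1/2}$. Choose $s_i,s_i'\in S$ within $\epsilon$ of $e^{X_i},e^{X'_i}$. By the Campbell--Hausdorff formula, the product of the commutators $s_is_i's_i^{-1}s_i'^{-1}$ is $\exp(X+O(\epsilon^{3/2}))$. The claim follows.

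Increase $r$ so that $H_r\cap G'$ is $\epsilon_0$-dense in $G'$, and iterate the claim. We find that, for $0<\epsilon\le1$, each $g\in G'$ lies within $\epsilon$ of a product of at most $C\epsilon^{-\kappa'}$ elements of $H_r$.

Let $\phi\in E^G_\lambda$ with $\lambda\ge1$. Write $\phi=\phi'+\phi''$, where $\phi'$ is the average of the right translates of $\phi$ by $G'$. This orthogonal decomposition commutes with right translations. Since $\phi''$ has average zero and $\|X\phi''\|\le|X|\lambda^{1/2}\|\phi''\|$ for $X\in\gr g$,
\[
\|\phi''\|\le\sup_{g\in G'}\|\phi''(\,\cdot\,g)-\phi''\|\le C\epsilon^{-\kappa'}\omega_r(\phi)+\epsilon\lambda^{1/2}\|\phi''\|.
\]
Taking $\epsilon=\lambda^{-1/2}/2$ gives $\|\phi''\|\le C\lambda^{\kappa'/2}\omega_r(\phi)$. Finally, $\phi'=\sum c_\chi\chi$ is a sum of $O(\lambda^{m/2})$ characters with $|\dd\chi|^2=\lambda$, and
\[
|c_\chi|\sup_{h\in H_r}|\chi(h)-1|\le\omega_r(\phi).
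\]
By (3), $\|\phi'\|$ is also at most $\omega_r(\phi)$ times a constant multiple of a power of $\lambda$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. By~\eqref{eq:coset}, the orbit of $x_0$ meets $\pi^{-1}(U_\alpha)$ exactly in $H\sigma_\alpha(U_\alpha)$. So this orbit is dense if and only if $H$ is, and Theorem~\ref{B} follows.

\subsection{Operators of tube type}

Let $Q$ be as in Theorem~\ref{thm:tube}. Then $Q=-\dv(A_Q\,\dd\,\cdot)$ with $A_Q\ge0$. Choose vector fields $Q_i$ on $T$ that satisfy the first two conditions of~\eqref{eq:sys} for $A_Q$, and put $Y_\ell=\gr a_\ell(t)+W_\ell$. The next lemma makes no assumption on $\tilde P$.

\begin{Lem}\label{lem:tube}
The system $\{Q_i,Y_\ell\}$ is \GH{} in $T\times G$ if and only if $\mathcal L$ is \GH{} in $G$.
\end{Lem}

\begin{proof}
For $v\in\D'(G)$ we have $Q_i(1\otimes v)=0$ and $Y_\ell(1\otimes v)=\gr a_\ell(t)v$. The latter distributions are all smooth if and only if $Lv$ is smooth for every $L\in\mathcal L$, as one sees by expanding the $\gr a_\ell$ in a basis of the span of $\mathcal L$ (see~\cite[Lemma~7.1]{afr}). This proves the direct implication.

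For the converse, Lemma~\ref{lem:null} shows that $\ker Q$ consists of the constants. By the closed graph theorem and Rellich's lemma, for each $s$ there is $s'$ with
\[
\Big\|\eta-\int_T\eta\Big\|_s\le C\|Q\eta\|_{s'},\qquad\eta\in\cinfty(T).
\]
Suppose that all the $Q_iu$ and $Y_\ell u$ are smooth. Then $Qu$ is smooth. Expand $u$ in an orthonormal eigenbasis of $\Delta_G$. The coefficients are smooth functions on $T$, because $Q$ is \GH. Applying the last estimate to them shows that $u-1\otimes v$ is smooth, where $v=\int_Tu$. So each $Y_\ell(1\otimes v)$ is smooth. If $\mathcal L$ is \GH, then $v$ is smooth, and hence so is $u$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tube} and~\ref{A}]
There is a smooth $\rho>0$ with $\tilde P^*\rho=0$. In the skew-symmetric case $\rho=1$. In the elliptic case this is the classical existence of an invariant density for an elliptic operator that kills constants on a compact connected manifold.

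With respect to the corresponding density on $T\times G$, the operator $P$ has the form~\eqref{eq:P}, where
\[
A=A_Q+\sum Y_\ell\otimes Y_\ell,\qquad V=A\,\dd\log\rho+\sum(\dv_TW_\ell)Y_\ell
\]
and $\dv_T$ is the Riemannian divergence of $T$. So $V$ is a smooth combination of the $Q_i$ and $Y_\ell$. These fields, together with $Y_0=0$, thus form a system associated with $P$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:tube}.
\end{proof}

\section{Remarks and examples}\label{sec:ex}

\begin{Rem}
Theorem~\ref{thm:tube} applies, with $W_\ell=0$, to $Q=-\partial_{t_1}^2-e^{-1/\sin^2t_1}\partial_{t_2}^2$ on the $2$-torus. This operator is hypoelliptic by a theorem of Fedi\u\i~\cite{fedii}, although it degenerates to infinite order. Theorem~\ref{thm:main} also shows that in~\cite[Theorem~9.1]{afr} the vector fields need not commute with $\Delta_T$, and that ellipticity can be replaced there by hypoellipticity. For horizontal Laplacians it gives a necessary and sufficient condition for every compact connected structure group.
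\end{Rem}

\subsection{A globally hypoelliptic base is not enough}

We prove Theorem~\ref{C}. The polynomial $x^3-5x^2+6x-1$ is irreducible over $\mathbb Q$, and its roots satisfy
\[
3<\alpha_1<4,\qquad1<\alpha_2<2,\qquad0<\alpha_3<1/2,\qquad\alpha_1\alpha_2\alpha_3=1.
\]
Let $\Lambda=\{(q(\alpha_1),q(\alpha_2),q(\alpha_3)):q\in\Z[x]\}$ and $D=\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)$. Then $\Lambda$ is a lattice in $\R^3$ containing $\mathbf e=(1,1,1)$, and $D\Lambda=\Lambda$. Norms of nonzero algebraic integers are nonzero integers, so
\begin{equation}\label{eq:norm}
|\xi_1\xi_2\xi_3|\ge1,\qquad\xi\in\Lambda\setminus0.
\end{equation}
Let $\Lambda^*=\{y:\xi\cdot y\in2\pi\Z\text{ for all }\xi\in\Lambda\}$. Let $T$ be the quotient of $\R\times(\R^3/\Lambda^*)$ by the map $(s,y)\mapsto(s+1,Dy)$. The vector fields
\[
Z_0=\partial_s,\qquad Z_i=\alpha_i^s\partial_{y_i}\quad(i=1,2,3)
\]
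form a frame on $T$ and are skew-symmetric for $\dd s\,\dd y$. Put $Q=-Z_0^2-Z_2^2-Z_3^2$.

A function on $T$ has an expansion $w=\sum_{\xi\in\Lambda}\hat w(s,\xi)e^{i\xi\cdot y}$, in which
\begin{equation}\label{eq:equiv}
\hat w(s+1,\xi)=\hat w(s,D\xi).
\end{equation}
On the coefficient of index $\xi$, the operator $Q$ acts as $-\partial_s^2+q_\xi$, where $q_\xi(s)=\alpha_2^{2s}\xi_2^2+\alpha_3^{2s}\xi_3^2$. Up to a constant factor, $\|w\|^2$ is $\int_0^1|\hat w(s,0)|^2\dd s$ plus the sum of $\int_\R|\hat w(s,\xi)|^2\dd s$ over representatives of the $D$-orbits in $\Lambda\setminus0$.

\begin{Lem}
The operator $Q$ is \GH{} in $T$.
\end{Lem}

\begin{proof}
It suffices to solve $Qw=f$ smoothly for every smooth $f$ of mean zero. Indeed, since $Q$ is symmetric, every null distribution then annihilates such $f$ and is constant. And if $Qu$ is smooth, it has mean zero, so $u$ differs from a smooth function by a null distribution.

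For $\xi=0$ we have a periodic equation, which is solvable because $f$ has mean zero. Let $\xi\ne0$. Let $s_*$ minimize $|D^s\xi|$, let $r$ be the minimum, and put $\tau=|s-s_*|$. By~\eqref{eq:norm}, $r\ge1$ and each component of $D^{s_*}\xi$ has modulus at least $r^{-2}$. With $c=\min\{\log\alpha_2,-\log\alpha_3\}$ we get
\begin{equation}\label{eq:q}
q_\xi(s)\ge r^{-4}e^{2c\tau},\qquad\max\{r,e^{c\tau/3}\}\le|D^s\xi|\le re^{C\tau}.
\end{equation}
So, for $g=\hat f(\cdot,\xi)$, the equation $-v''+q_\xi v=g$ has a unique solution $v\in L^2(\R)$, and $\|v\|\le r^4\|g\|$.

Multiply the equation by $\gamma^2\bar v$, where $\gamma=e^{k\min\{\tau,J\}}$, and integrate. This gives
\[
\int(q_\xi-k^2)\gamma^2|v|^2\le\|\gamma g\|\,\|\gamma v\|.
\]
On the set where $q_\xi\le k^2+1$ we have $\gamma\le C_kr^{2k/c}$. Letting $J\to\infty$, we obtain $\|e^{k\tau}v\|\le C_kr^{4+2k/c}\|e^{k\tau}g\|$. By~\eqref{eq:q}, for every $k$ there are then $k'$ and $C_k$, independent of $\xi$, such that
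\[
\big\||D^s\xi|^kv\big\|\le C_k\big\||D^s\xi|^{k'}g\big\|.
\]
By uniqueness these solutions satisfy~\eqref{eq:equiv}. They define a solution $w$ of $Qw=f$ all of whose derivatives along $Z_1,Z_2,Z_3$ lie in $L^2(T)$. The equation then gives the derivatives in $s$, so $w$ is smooth.
\end{proof}

Choose a nonzero $\beta\in\cinfty_c((0,1))$ with $0\le\beta\le1$. Define $b\in\cinfty(T)$ by $b(s,y)=\beta(s)\cos(\mathbf e\cdot y)$ for $0\le s\le1$. Put $a=\sqrt{2-b}$ and $P=Q-(a\partial_\theta)^2$. The system $\mathcal L$ spans the tangent bundle of $S^1$, so it is \GH. By Lemma~\ref{lem:tube}, so is $\{Z_0,Z_2,Z_3,a\partial_\theta\}$. Since $P(we^{i\theta})=((Q+2-b)w)e^{i\theta}$, the next lemma finishes the proof of Theorem~\ref{C}.

\begin{Lem}
The equation $(Q+2-b)w=1$ has a solution $w\in L^2(T)$ which is not smooth.
\end{Lem}

\begin{proof}
Let $K=(Q+2)^{-1}$. It acts on the coefficient of index $\xi$ through the positive Green function $K_\xi(s,s')$ of $-\partial_s^2+q_\xi+2$ on $\R$, and $\|K\|\le1/2$. The series $w=\sum_{n\ge0}(Kb)^nK1$ converges in $L^2$ and satisfies $w=K(1+bw)$. For $0\le s\le1$,
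\[
\widehat{bw}(s,\xi)=\tfrac12\beta(s)\big(\hat w(s,\xi-\mathbf e)+\hat w(s,\xi+\mathbf e)\big).
\]
Both $K$ and multiplication by $b$ thus preserve the nonnegativity of Fourier coefficients. Hence $\hat w\ge0$ and $\hat w(s,0)\ge1/2$. Put $n(\xi)=\int_0^1\beta(s)\hat w(s,\xi)\,\dd s$, so that $n(0)>0$.

If $|\xi_2|,|\xi_3|\le2$, then $q_\xi+2$ is bounded on $[-1,3]$ by an absolute constant $C$. So $K_\xi$ dominates the Dirichlet Green function of $-\partial_s^2+C$ on that interval, which is bounded below on $[0,2]^2$. From $w=K(1+bw)$ and~\eqref{eq:equiv} we deduce that, for a fixed $c>0$ and both signs,
\begin{equation}\label{eq:step}
n(D\xi)\ge c\,n(\xi\pm\mathbf e)\qquad\text{whenever }|\xi_2|,|\xi_3|\le2.
\end{equation}

Define $\xi^0=0$ and $\xi^{j+1}=D(\xi^j-\varepsilon_j\mathbf e)$, where $\varepsilon_j=1$ if $\xi^j_2\ge0$ and $\varepsilon_j=-1$ otherwise. If $|\xi_2^j|\le2$ and $|\xi_3^j|\le1$, then the second and third components of $\xi^j-\varepsilon_j\mathbf e$ have modulus at most $1$ and $2$ respectively. So $|\xi^{j+1}_2|\le\alpha_2<2$ and $|\xi_3^{j+1}|\le2\alpha_3<1$. By induction~\eqref{eq:step} applies at every step, and $n(\xi^j)\ge c^jn(0)$.

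On the other hand, $|\xi_1^1|>3$ and $|\xi_1^{j+1}|\ge3(|\xi_1^j|-1)$, so $|\xi^j|\ge2^j$ for $j\ge1$. If $w$ were smooth, $n(\xi)$ would decay faster than every power of $|\xi|$. This is incompatible with the two bounds just obtained.
\end{proof}

\subsection{The invariant density cannot be omitted}\label{sec:trap}

On $S^1\times S^1$ let
\[
P=-(\sin t\,\partial_t)^2+\cos t\,\partial_t-(c(t)\partial_\theta)^2,
\]
where $c\in\cinfty_c((0,\pi))$ is real and not identically zero. Then $\tilde P$ satisfies the bracket condition. The three vector fields form a \GH{} system: if they all map $u$ to smooth functions, then $\partial_tu$ is smooth, so $u=v(\theta)$ modulo a smooth function, and $c\,v'$ is smooth.

Near the endpoints of $(0,\pi)$, each solution of $(\tilde P+k^2c^2)\eta=0$ satisfies $\sin t\,\eta'=\text{const}\cdot e^{-1/\sin t}$. So it is a constant plus a flat function near each endpoint. The space of solutions on $(0,\pi)$ has dimension two, so for each $k$ there is a nonzero solution whose two limits agree. Extending it by this constant and normalizing in $L^2$, we get $\eta_k\in\cinfty(S^1)$ with $P(\eta_ke^{ik\theta})=0$. Then $\sum_{k\ge1}k^{-1}\eta_ke^{ik\theta}$ is a null solution of $P$ in $L^2\setminus H^1$, and $P$ is not \GH.

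Thus neither hypothesis on the base in Theorem~\ref{B} can be removed. We do not know what should replace the criterion when $\tilde P$ is only globally hypoelliptic.

\begin{thebibliography}{99}

\bibitem{amano} K.~Amano. The global hypoellipticity of degenerate elliptic-parabolic operators. \emph{J. Math. Soc. Japan} 40(2), 1988.

\bibitem{afr} G.~Ara\'ujo, I.~A. Ferra, and L.~F. Ragognette. Global hypoellipticity of sums of squares on compact manifolds. \emph{J. Inst. Math. Jussieu} 23(5):2405--2439, 2024. Statement numbers refer to arXiv:2005.04484.

\bibitem{afr2} G.~Ara\'ujo, I.~A. Ferra, and L.~F. Ragognette. Global solvability and propagation of regularity of sums of squares on compact manifolds. arXiv:2010.05364.

\bibitem{bfp17} R.~F. Barostichi, I.~A. Ferra, and G.~Petronilho. Global hypoellipticity and simultaneous approximability in ultradifferentiable classes. \emph{J. Math. Anal. Appl.} 453(1):104--124, 2017.

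\bibitem{cl} M.~Ceki\'c and T.~Lefeuvre. Semiclassical analysis on principal bundles. arXiv:2405.14846.

\bibitem{chang} M.-C. Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.} 113:399--419, 2002.

\bibitem{dn} C.~M. Dawson and M.~A. Nielsen. The Solovay--Kitaev algorithm. \emph{Quantum Inf. Comput.} 6:81--95, 2006.

\bibitem{dolgopyat} D.~Dolgopyat. On mixing properties of compact group extensions of hyperbolic systems. \emph{Israel J. Math.} 130:157--205, 2002.

\bibitem{fedii} V.~S. Fedi\u\i. On a criterion for hypoellipticity. \emph{Math. USSR Sb.} 14:15--45, 1971.

\bibitem{gw} S.~J. Greenfield and N.~R. Wallach. Remarks on global hypoellipticity. \emph{Trans. Amer. Math. Soc.} 183:153--164, 1973.

\bibitem{hp00} A.~A. Himonas and G.~Petronilho. Global hypoellipticity and simultaneous approximability. \emph{J. Funct. Anal.} 170(2):356--365, 2000.

\bibitem{hormander67} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119:147--171, 1967.

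\bibitem{hormander3} L.~H\"ormander. \emph{The analysis of linear partial differential operators III}. Springer, 1985.

\bibitem{imr} R.~Impagliazzo, C.~Moore, and A.~Russell. An entropic proof of Chang's inequality. \emph{SIAM J. Discrete Math.} 28:173--176, 2014.

\bibitem{kn} J.~J. Kohn and L.~Nirenberg. Non-coercive boundary value problems. \emph{Comm. Pure Appl. Math.} 18:443--492, 1965.

\bibitem{or} O.~A. Ole\u\i nik and E.~V. Radkevi\v c. \emph{Second order equations with nonnegative characteristic form}. Plenum Press, 1973.

\bibitem{omori} H.~Omori. On global hypoellipticity of horizontal Laplacians on compact principal bundles. \emph{Hokkaido Math. J.} 20:185--194, 1991.

\bibitem{sussmann} H.~J. Sussmann. Orbits of families of vector fields and integrability of distributions. \emph{Trans. Amer. Math. Soc.} 180:171--188, 1973.

\bibitem{zworski} M.~Zworski. \emph{Semiclassical analysis}. Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

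\end{thebibliography}

\end{document}
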